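\documentclass{amsart}

\usepackage{a4wide,amssymb,mathrsfs}

\newtheoremstyle{pl}{}{}{\itshape}{}{\bfseries}{.}{ }{(\thmnumber{#2})\ \thmname{#1}}
\newtheoremstyle{df}{}{}{\normalfont}{}{\bfseries}{.}{ }{(\thmnumber{#2})\ \thmname{#1}}
\numberwithin{equation}{section}
\theoremstyle{pl}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Theorem}[equation]{Theorem}
\theoremstyle{df}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Remark}[equation]{Remark}
\newtheorem{Example}[equation]{Example}

\def\A{{\mathscr A}}
\def\B{{\mathscr B}}
\def\EE{{\mathscr E}}
\def\PP{{\mathscr P}}
\def\E{{\mathrm E}}
\def\F{{\mathbb F}}
\def\Z{{\mathbb Z}}
\def\bb{{\mathfrak b}}
\def\BP{\mathit{BP}}
\def\MU{\mathit{MU}}
\def\brk#1{\langle#1\rangle}
\let\ge\geqslant
\let\le\leqslant
\let\ox\otimes
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
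\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Fil}{Fil}

\begin{document}

\title[Higher order operations and the Adams spectral sequence]
{A Koszul model for higher order cohomology operations\\
and the Adams spectral sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

This paper computes the algebra of mod $p$ cohomology operations of order $n$
for every $n\le p-2$, and with it the $\E_{p-1}$ term of the Adams spectral
sequence. Baues and Jibladze \cite[7.3]{BJ} identified the $\E_3$ term with a
secondary $\Ext$ group, which becomes computable through the algebraic model of
secondary operations in \cite{Baues}. The later terms are now known to be higher
$\Ext$ groups too \cite{BB,BF,Chua}. These groups, however, are taken over
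structures defined by means of Eilenberg--Mac Lane spectra, and no explicit
algebraic model seems to have been identified in any order $n\ge3$. The main
result \ref{main} provides one. For $p$ odd we consider the differential algebra
$\B$ which Nassau \cite{Nassau} built from $\BP_*\BP$ and a Koszul complex, and we
prove that \emph{$\B$ models the operations of order $n$ if and only if
$n\le p-2$}. As an application, \emph{the Adams spectral sequence of the sphere is
isomorphic to the algebraic Novikov spectral sequence up to and including
$\E_{p-1}$, in all stems and all filtrations}. Such an agreement was known for the
leading term of $d_2$ \cite{Miller,AM} and in a bounded range of filtrations
\cite{WZ}; see \ref{earlier}. The positive results are new for $p\ge5$. For $p=3$
only the negative one is, and the prime 2 is not treated.

\section{Higher $\Ext$ groups}\label{higher}

We begin with the higher $\Ext$ groups, in a form suited to our purpose. The
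material of this section is essentially known; compare \cite{Pst,Chua}.

Throughout, $p$ is an odd prime, $q=2p-2$, $H=H\F_p$, and $\A$ is the Steenrod
algebra. We work in $\infty$-categories \cite{HA}. An algebra is an $E_1$-algebra
and a commutative algebra is an $E_\infty$-algebra. Chain complexes and
differential algebras are regarded as spectra and ring spectra.

A \emph{filtered spectrum} $N$ is a sequence of spectra $N^t$, $t\in\Z$, with maps
$\lambda:N^{t+1}\to N^t$. Filtered spectra are multiplied by Day convolution
\cite[\S3]{Rot}. We put $N\brk m^t=N^{t+m}$. An element of $\pi_{t+e}N^t$ is said
to have \emph{level} $e$. The objects with homotopy in levels $\ge0$ form the
connective part of a $t$-structure compatible with the product. For modules $M$,
$N$ over a filtered algebra $R$, let $\map_R(M,N)$ be the filtered spectrum whose
$t$-th term is the spectrum of $R$-module maps $M\to N\brk t$.

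\begin{Definition}\label{W}
For a spectrum $X$ and $n\ge1$, define filtered spectra by
$$
(WX)^t=\tau_{\ge t}X,\qquad (W_nX)^t=\tau_{\le t+n-1}\tau_{\ge t}X .
$$
\end{Definition}

Thus $WX$ is the connective cover of the constant filtered spectrum, and $W_nX$ is
its truncation to levels $<n$. So $W$ and $W_n$ are lax symmetric monoidal. One has
$$
\pi_{**}WX=\pi_*X[\lambda],\qquad\pi_{**}W_nX=\pi_*X[\lambda]/\lambda^n,
$$
with $\pi_*X$ in level 0, and $W_nX$ is the cofibre of $\lambda^n$ on $WX$. Both
functors preserve sums, products and filtered colimits, and they take free modules
to free modules. For a module $M$ over a ring spectrum $E$ one has
$W_nE\wedge_{WE}WM\simeq W_nM$. If $E$ is a differential algebra, then $W_nE$ is
the differential algebra $\bigoplus_t\tau_{\ge t}E/\tau_{\ge t+n}E$, where
$\tau_{\ge t}E$ consists of the cycles of degree $t$ and all elements of higher
degree.

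\begin{Example}
Let $\EE=F(H,H)$, so that $\pi_{-*}\EE=\A$. We call $W_n\EE$ the \emph{algebra of
cohomology operations of order $n$}. It is the $n$-ary Steenrod algebra of
\cite{Chua}, written as a filtered object. It encodes the category of finite
products of Eilenberg--Mac Lane spectra over $\F_p$, with mapping spaces replaced
by their $(n-1)$-types. For $n=2$ this is the track category used in \cite{BJ}.
\end{Example}

\begin{Definition}\label{ext}
An \emph{$n$-stage} over a ring spectrum $E$ is a $W_nE$-module $N$ with
$\pi_{**}N=\bar N[\lambda]/\lambda^n$, where $\bar N$ is the part of level 0. Let
$N_m$ be the truncation of $N$ to levels $<m$. For $2\le m\le n$ the map
$\lambda^{m-1}$ induces a cofibre sequence
$$
N_1\brk{m-1}\to N_m\to N_{m-1}.
$$
Given a second $n$-stage $M$, put $G_m=\map_{W_nE}(M,N_m)$ and
$\E_2^{s,t}=\pi_{t-s}G_1^t$. There are boundary maps
$$
\partial_m:\pi_{t-s}G_{m-1}^t\to\E_2^{s+m,t+m-1}.
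$$
For $2\le r\le n+1$ let $\mathrm Z_r\subset\E_2$ be the image of
$\pi_{**}G_{r-1}$, and let $\mathrm B_r$ be the image of $\partial_{r-1}$, with
$\mathrm B_2=0$. The \emph{higher $\Ext$ groups} are
$$
\E_r(M,N)=\mathrm Z_r/(\mathrm Z_r\cap\mathrm B_r).
$$
For $r\le n$ we write $d_r$ for the additive relation induced by $\partial_r$.
\end{Definition}

These data are invariant under equivalences of the filtered algebra $W_nE$. A free
resolution of $\bar M$ over $\pi_*E$ induces one of $\pi_{**}M$ over
$\pi_{**}W_nE$, with generators in level 0. So the universal coefficient spectral
sequence for $G_1$ collapses, and
\begin{equation}\label{e2}
\E_2^{s,t}(M,N)\cong\Ext^{s,t}_{\pi_*E}(\bar M,\bar N).
\end{equation}
Here $\Ext^{s,t}$ is derived from the maps which lower cohomological degree by $t$.

From $\E_2$ on, the spectral sequence of a cosimplicial spectrum $C^\bullet$ is the
spectral sequence of the filtered spectrum $\Tot WC^\bullet$, indexed so as to start
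at $\E_2$ \cite[Proposition 6.3]{Levine}. We fix signs by this description. The
cofibre of $\lambda^m$ on $\Tot WC^\bullet$ is $\Tot W_mC^\bullet$. So the terms and
differentials are obtained from $G_m=\Tot W_mC^\bullet$ by the recipe in \ref{ext},
and we have

\begin{Lemma}\label{pages}
An equivalence $W_nC^\bullet\simeq W_nC'^\bullet$ of cosimplicial filtered spectra
induces isomorphisms of the terms $\E_r$ for $r\le n+1$, which commute with $d_r$
for $r\le n$.\qed
\end{Lemma}

The Adams spectral sequence for maps $Y\to X$ is the one belonging to
$F(Y,H^{\wedge(\bullet+1)}\wedge X)$. The next statement is the known extension of
\cite[7.3]{BJ} to higher orders \cite{BB,Chua}.

\begin{Proposition}\label{adams}
Let $X$ be bounded below with $H^*X$ of finite type, and let $Y$ be any spectrum.
Then the groups $\E_r(W_nF(X,H),W_nF(Y,H))$, $r\le n+1$, and the relations $d_r$,
$r\le n$, are the terms and differentials of the Adams spectral sequence for maps
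$Y\to X$.
\end{Proposition}

\begin{proof}
The spectrum $X^s=H^{\wedge(s+1)}\wedge X$ is a locally finite sum of suspensions of
$H$, bounded below. Hence $F(X^s,H)$ is a free $\EE$-module, and composition gives
an equivalence
$$
WF(Y,X^s)\simeq\map_{W\EE}(WF(X^s,H),WF(Y,H)).
$$
Since $H^*X^\bullet$ resolves $H^*X$, the realization of $WF(X^\bullet,H)$ is
$WF(X,H)$. Therefore
$$
\Tot WF(Y,X^\bullet)\simeq\map_{W\EE}(WF(X,H),WF(Y,H)).
$$
Now take cofibres of $\lambda^m$ for $m\le n$, and extend scalars to $W_n\EE$.
\end{proof}

We shall reach $W_n\EE$ through the cosimplicial algebra $H^{\wedge(\bullet+1)}$.
For any cosimplicial algebra $R^\bullet$, adding a last vertex gives a cosimplicial
algebra $R^{\bullet+1}$ with maps $R^\bullet\to R^{\bullet+1}\leftarrow R^0$, and
$R^0\simeq\Tot R^{\bullet+1}$. An $R^\bullet$-module $M^\bullet$ is
\emph{cartesian} if all the maps $R^{s'}\wedge_{R^s}M^s\to M^{s'}$ are
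equivalences.

\begin{Definition}\label{presents}
A cosimplicial ring spectrum $C^\bullet$ \emph{presents} a ring spectrum $E$ if
\begin{itemize}
\item $\pi_*C^0=\F_p$ and the $C^\bullet$-module $C^{\bullet+1}$ is cartesian;
\item $E$ acts on this module, and the map $E\to F_{C^0}(C^1,C^0)$ given by the
action and the codegeneracy is an equivalence.
\end{itemize}
For instance $H^{\wedge(\bullet+1)}$ presents $\EE$, acting on the last smash factor.
\end{Definition}

\begin{Lemma}\label{descent}
If $C^\bullet$ presents $E$ and $R^\bullet=W_nC^\bullet$, there is an equivalence of
filtered algebras
$$
W_nE\simeq\map_{R^\bullet}(R^{\bullet+1},R^{\bullet+1}).
$$
\end{Lemma}

\begin{proof}
Applying $W_n$ to the action gives an algebra map from left to right. The
$C^0$-module $C^1$ is free, so the $R^\bullet$-module $M^\bullet=R^{\bullet+1}$ is
again cartesian. For any cartesian module one has
$$
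R^{\bullet+1}\wedge_{R^\bullet}M^\bullet\simeq M^{\bullet+1}\simeq
R^{\bullet+1}\wedge_{R^0}M^0 .
$$
By adjunction,
$$
\map_{R^\bullet}(M^\bullet,R^{\bullet+1})\simeq
\map_{R^0}(M^0,\Tot R^{\bullet+1})\simeq\map_{R^0}(M^0,R^0).
$$
This equivalence evaluates in cosimplicial degree 0 and composes with the
codegeneracy. Since $C^1$ is free,
$\map_{R^0}(R^1,R^0)\simeq W_nF_{C^0}(C^1,C^0)$, and $W_nE$ maps to this by an
equivalence.
\end{proof}

\section{The Koszul model}\label{koszul}

We now describe the algebraic counterpart of $H^{\wedge(\bullet+1)}$. Let
$$
V=\BP_*=\Z_{(p)}[v_1,v_2,\dots],\qquad\Gamma=\BP_*\BP=V[t_1,t_2,\dots].
$$
Put $v_0=p$, $I_m=(v_0,\dots,v_{m-1})$ and $I=(v_0,v_1,\dots)$. These ideals are
invariant, and $P_*=\Gamma/I\Gamma$ is $\F_p[t_1,t_2,\dots]$. In this section and the
next, unadorned tensor products are over $V$.

A chain complex of graded modules has an \emph{internal degree} $u$ and a
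homological degree, which we call the \emph{Koszul degree}. Internal degrees will
always be even. We regard such a complex as a spectrum by means of the total degree;
this spectrum is then graded by $u$.

\begin{Definition}\label{model}
Let $K$ be the Koszul complex
$$
K=\Lambda_V(\mu_0,\mu_1,\dots),\qquad d\mu_i=v_i,
$$
where $\mu_i$ has internal degree $2p^i-2$ and Koszul degree 1. It is a free
resolution of $\F_p$. The extended comodule $J=\Gamma\ox K$ is a commutative
differential algebra in left $\Gamma$-comodules. Define the differential algebra
$$
\B=\Hom_\Gamma(J,J)\cong\Hom_V(J,K),
$$
spanned by the maps homogeneous in both degrees, with composition as product. For a
complex of comodules $N$ put
$$
D^s(N)=\Hom_\Gamma(V,J^{\ox(s+1)}\ox N),\qquad D^s=D^s(V).
$$
The unit and the product of $J$ make $D^\bullet$ a cosimplicial commutative
differential algebra, and $D^\bullet(N)$ a module over it.
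\end{Definition}

\begin{Remark}
This construction is due to Nassau \cite[Appendix A]{Nassau}. In his notation $K$,
$D^1$ and $\B$ are $\mathrm{EBP}_*$, $\mathrm{EBP}_*\mathrm{EBP}$ and
$\mathrm{EBP}^*\mathrm{EBP}$.
\end{Remark}

The usual isomorphism of comodules $(\Gamma\ox K)\ox N'\cong\Gamma\ox(K\ox N')$, with
the right hand side extended, gives
\begin{equation}\label{shear}
D^s(N)\cong K\ox J^{\ox s}\ox N,\qquad J^{\ox(s+1)}\ox N\cong\Gamma\ox D^s(N).
\end{equation}

\begin{Lemma}\label{homology}
\begin{itemize}
\item[a)] The algebra $H_*D^s$ is the $s$-th tensor power over $\F_p$ of
$\Lambda_{P_*}(\mu_0,\mu_1,\dots)$.
\item[b)] The module $D^\bullet(N)$ is cartesian. If $N$ is a single comodule, then
$H_*D^s(N)$ is the free $H_*D^s$-module on $\Tor^V_*(\F_p,N)$.
\item[c)] $D^\bullet$ presents $\B$. In particular $H_*\B$ is the bigraded dual of
$\Lambda_{P_*}(\mu_0,\mu_1,\dots)$.
\end{itemize}
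\end{Lemma}

\begin{proof}
The complex $J^{\ox s}$ is bounded below and $V$-free. So $D^s\to\F_p\ox J^{\ox s}$
is a quasiisomorphism of algebras. The target has zero differential because $I$ is
invariant, which proves a).

By \eqref{shear}, $D^s(N)=D^s\ox_KD^0(N)$, and this is also the derived tensor
product. Permuting the factors $J$ gives the same statement for every vertex
$[0]\to[s]$, so $D^\bullet(N)$ is cartesian. Since $H_*K=\F_p$, the K\"unneth
formula gives the rest of b).

Finally $D^{\bullet+1}=D^\bullet(J)$, on which $\B$ acts through $J$. The map in
\ref{presents} is the isomorphism
$\Hom_\Gamma(J,J)\cong\Hom_V(J,K)\cong\Hom_K(K\ox J,K)$. The last complex computes
derived maps. Since $H_*D^1$ is finite in each total degree, restricting to
homogeneous maps does not affect its homology.
\end{proof}

Recall that $\A$ has a second grading, the \emph{Bockstein degree}, in which $\beta$
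has degree 1 and the reduced powers have degree 0. Its part of degree 0 is the
subalgebra $\PP$ of reduced powers. Its part of degree $\ge m$ is $\bb^m$, where
$\bb$ is the two-sided ideal generated by $\beta$. In the dual algebra
$\A_*=\F_p[\xi_1,\dots]\ox_{\F_p}\Lambda(\tau_0,\dots)$ this grading counts the
factors $\tau_i$.

\begin{Lemma}\label{grading}
Let $\A\cong H_{-*}\B$ be any isomorphism of graded algebras, and let
$\A^{[k]}\subset\A$ correspond to Koszul degree $-k$. Then
$\bb^m=\bigoplus_{k\ge m}\A^{[k]}$ for all $m$.
\end{Lemma}

\begin{proof}
By \ref{homology} c) we have $\beta\in\A^{[1]}$, so the left side lies in the right
side. The two sides have the same finite dimension in each degree, because $t_i$ and
$\mu_i$ have the same total degrees as $\xi_i$ and $\tau_i$.
\end{proof}

\section{The algebraic Novikov spectral sequence}\label{novikov}

In this section we identify the spectral sequence of $D^\bullet(N)$. For $N=V$ the
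result is a chain level form of \cite[Theorem 8.3]{GWX}.

Let $C$ be a complex of $V$-modules in non-negative internal and Koszul degrees, with
$dC\subset IC$. Writing $C_i$ for the part of Koszul degree $i$, put
$$
\Fil^kC=\bigoplus_iI^{k-i}C_i,
$$
where $I^a=V$ for $a\le0$. Let $\Phi C$ be the filtered complex whose $t$-th term is
$\Fil^{t-u}C$ in internal degree $u$. Thus $\gr C$ is regraded by $t=u+k$.

\begin{Definition}
For a comodule $N$ in non-negative degrees let $c^jN=\Gamma^{\ox j}\ox N$ be the
cosimplicial cobar construction. The \emph{algebraic Novikov spectral sequence} of
$N$ is the spectral sequence of $\Tot\Phi c^\bullet N$. It is the spectral sequence
of the $I$-adic filtration of the cobar complex, indexed so that
$$
\E_2^{s,t}=\bigoplus_k\Ext_\Gamma^{s-k,t-k}(V,I^kN/I^{k+1}N),\qquad
d_r:\E_r^{s,t}\to\E_r^{s+r,t+r-1}.
$$
The differential $d_r$ preserves $u=t-k$, and so raises $k$ by $r-1$.
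\end{Definition}

\begin{Proposition}\label{algnov}
Let $N$ be a comodule in non-negative degrees which is free over $V/I_m$ for some
$m\ge0$. Then the spectral sequence of $D^\bullet(N)$ is isomorphic to the algebraic
Novikov spectral sequence of $N$. The isomorphism preserves $u$, and it is
multiplicative if $N=V$.
\end{Proposition}

\begin{proof}
Put $N^s=J^{\ox(s+1)}\ox N$. Since $I$ is invariant, \eqref{shear} gives
$\Fil^kN^s\cong\Gamma\ox\Fil^kD^s(N)$. So $\Fil^kD^s(N)$ is the complex of primitives
in $\Fil^kN^s$, and there are maps of filtered spectra
$$
\Tot\Phi c^\bullet N\longrightarrow\Tot\Tot\Phi c^\bullet N^\bullet
\longleftarrow\Tot\Phi D^\bullet(N).
$$
We claim that both are equivalences on associated graded objects.

For the right hand map this holds because $\gr^kN^s$ is a bounded complex of extended
comodules. For the left hand map fix $j$. Then $\gr c^jN^\bullet$ is the Amitsur
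complex of $\gr V\to\gr J$ with coefficients in $\gr c^jN$. The fibre of the map from
$\gr c^jN$ to the $a$-th partial totalization is the derived tensor product over
$\gr V$ of $\gr c^jN$ with $a+1$ copies of the fibre of $\gr V\to\gr J$. All these
objects lie in degrees $t\ge0$, and $\gr V\to\gr J$ is an isomorphism for $t=0$. So
the tensor product vanishes for $t\le a$. This proves the claim.

It remains to show that $\Phi D^\bullet(N)\simeq WD^\bullet(N)$. Dividing by $I$, and
by the $\mu_i$ with $i\ge m$ in the factor $K$, gives a chain map
$$
D^s(N)\cong J^{\ox s}\ox(K\ox N)\longrightarrow
\bar D=J^{\ox s}\ox\bigl(\Lambda_{\F_p}(\mu_0,\dots,\mu_{m-1})\ox_{\F_p}N/IN\bigr).
$$
The sequence $v_m,v_{m+1},\dots$ is regular in $V/I_m$, and its leading terms are
polynomial generators of $\gr(V/I_m)$. So this map and its associated graded map are
quasiisomorphisms. By induction on $k$, it is a quasiisomorphism on every $\Fil^k$.
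Now $\bar D$ has zero differential and is killed by $I$, so $(\Phi\bar D)^t$ is its
part of total degree $\ge t$. Hence $(\Phi D^s(N))^t\to D^s(N)$ is a $t$-connective
cover, naturally in $s$.

For $N=V$ all the comparison maps are maps of algebras.
\end{proof}

\section{Filtered algebras of exterior type}\label{exterior}

This section contains the main step. We show that for $n\le p-2$ the functor $W_n$
does not distinguish certain filtered algebras from their associated graded algebras.

A \emph{$q$-filtered spectrum} $Y$ consists of spectra $Y^u$, $u\in q\Z$, and maps
$\sigma:Y^{u+q}\to Y^u$, with cofibres $\gr^uY$. Write $|Y|$ for the colimit of the
$Y^u$. An element of $\pi_mY^u$ or of $\pi_m\gr^uY$ has \emph{weight} $m-u$, so that
$\sigma$ raises weight by $q$. We call $Y$ \emph{connective} if it has no homotopy of
negative weight. In this section tensor products are over $\F_p$.

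\begin{Definition}\label{exttype}
A connective commutative $q$-filtered algebra $Y$ is of \emph{exterior type} if there
exists a map of commutative algebras $H\to Y^0$, and
$$
\pi_{**}\gr Y\cong R\ox\Lambda(U)
$$
for an $\F_p$-algebra $R$ in weight 0 and a vector space $U$ in weight 1. A
connective $Y$-module $Z$ has \emph{width} $\le w$ if $\pi_{**}\gr Z$ is free over
$\pi_{**}\gr Y$ on generators of weight $\le w$.
\end{Definition}

\begin{Lemma}\label{collapse}
If $Y$ is of exterior type, then $\pi_{**}Y\cong R\ox\Lambda(U)[\sigma]$ as algebras.
If $Z$ has width $\le w$ with $w<q$, then $Z$ is a free $Y$-module on generators of
weight $\le w$.
\end{Lemma}

\begin{proof}
By connectivity, $\pi_{**}Y\to\pi_{**}\gr Y$ is bijective in weights $<q$. So $R$ and
$U$ lift uniquely. As $Y$ is commutative and $p$ is odd, the lifts define a
multiplicative section $R\ox\Lambda(U)\to\pi_{**}Y$. It follows that $\sigma$ is
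injective on $\pi_{**}Y$, with cokernel $\pi_{**}\gr Y$. The first claim now follows
by induction on the weight. The generators of $\pi_{**}\gr Z$ lift for the same
reason, and the same argument shows that their lifts are a basis of $\pi_{**}Z$.
\end{proof}

Applying $W$ to each $Y^u$ gives a bifiltered spectrum
$(WY)^{t,u}=\tau_{\ge t}Y^u$. For any bifiltered spectrum $A$, we say that $A^{t,u}$
has \emph{weight} $t-u$ and that $\pi_{t+e}A^{t,u}$ has \emph{level} $e$. In level 0
of $WY$ this is the weight defined before. Levels again define a $t$-structure
compatible with the product. Its heart consists of the bigraded
$\Z[\sigma]$-modules.

We use two facts about algebras in such a category. First, a map of connective
algebras whose fibre $N$ lies in a single level $d\ge1$ is a square-zero extension by
$N$; this is a case of the theorem on small extensions in \cite[\S7.4.1]{HA}.
Second, the cotangent complex $L_X$ of an algebra $X$ is the fibre of the bimodule
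map $X\wedge X\to X$ \cite[Theorem 7.3.5.1]{HA}. So the lifts of a map out of $X$
through such an extension form a space of paths between two points in the space of
bimodule maps $L_X\to\Sigma N$.

\begin{Lemma}\label{rigid}
Let $Y$ be of exterior type and let $n\ge1$. Let $f:A\to A'$ be a map of bifiltered
algebras, both with homotopy in levels $0,\dots,n-1$ only. Suppose that $f$ is
surjective on homotopy groups and is an equivalence in weights $\le n+1$. Then $f$
induces an equivalence of spaces of algebra maps
$$
\Map(WY,A)\to\Map(WY,A').
$$
\end{Lemma}

\begin{proof}
Put $X=WY$ and $S=R\ox\Lambda(U)$. By \ref{collapse} the homotopy ring of $X$ is
$S[\lambda,\sigma]$. Let $\tau_{\le d}$ denote truncation by level, and put
$A_d=\tau_{\le d}A\times_{\tau_{\le d}A'}A'$. Then $f$ factors as
$$
A=A_{n-1}\to\dots\to A_0\to A'.
$$
We treat these maps one at a time.

The last map is a pullback of $\tau_{\le0}f$. An algebra map from $X$ to an algebra
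in the heart is a homomorphism out of $S[\sigma]$. As an associative
$\Z[\sigma]$-algebra, $S[\sigma]$ has generators in weights 0 and 1 and relations in
weights 0, 1 and 2. The map $\tau_{\le0}f$ is bijective in these weights, since
$n+1\ge2$. So $\Map(X,A_0)\simeq\Map(X,A')$.

Now let $1\le d\le n-1$. By surjectivity the fibre $N$ of $A_d\to A_{d-1}$ lies in
level $d$, and it vanishes in weights $\le n+1$. Fix a map $X\to A_{d-1}$, and write
$\hom$ for the spectrum of $X$-bimodule maps. It suffices to show that
$\hom(L_X,\Sigma N)$ has homotopy only in negative degrees. Since
$\hom(X\wedge X,N)=N^{0,0}=0$, we have
$$
\hom(L_X,\Sigma N)\simeq\Sigma^2\hom(X,N).
$$

As $X$ is commutative, its bimodules are the modules over $X\wedge X$. The map
$H\to Y^0$ makes $X$ a commutative algebra over $H\wedge\mathbf 1$, where $\mathbf 1$
is the bifiltered unit. The homotopy of $H\wedge\mathbf 1$ is $\F_p[\lambda,\sigma]$,
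so $X$ is a free module over it. Hence the homotopy ring of $X\wedge X$ is
$$
\A_*\ox S\ox S[\lambda,\sigma].
$$
Here $\A_*=\pi_*(H\wedge H)$ lies in weight 0 and in levels $\ge0$, and it acts on
$S[\lambda,\sigma]$ through its augmentation. Take the tensor product of
$\F_p[\lambda,\sigma]$ with
\begin{itemize}
\item a free resolution of $\F_p$ over $\A_*$, in weight 0 and levels $\ge0$;
\item a free resolution of $R$ over $R\ox R$, in weight 0 and level 0;
\item the Koszul resolution of $\Lambda(U)$ over $\Lambda(U)\ox\Lambda(U)$, whose
$i$-th term is free on the $i$-th divided power of $U$, in weight $i$ and level 0.
\end{itemize}
This is a free resolution of the homotopy of $X$ over that of $X\wedge X$. It lies in
levels $\ge0$, and its $i$-th term is generated in weights $\le i$.

Realize this resolution by cofibre sequences of bimodules $X_{i+1}\to F_i\to X_i$
which are short exact on homotopy, with $X_0=X$ and $F_i$ free. All $X_i$ are
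connective, and $\hom(F_i,N)=0$ for $i\le n+1$. Therefore
$$
\hom(L_X,\Sigma N)\simeq\Sigma^2\Sigma^{-(n+2)}\hom(X_{n+2},N).
$$
The spectrum $\hom(X_{n+2},N)$ has no homotopy above degree $d$. So the left side has
none above degree $d-n\le-1$.
\end{proof}

\begin{Theorem}\label{split}
Let $1\le n\le p-2$, and let $Y^\bullet$ be a cosimplicial commutative $q$-filtered
algebra whose terms are of exterior type. Then there is an equivalence of
cosimplicial filtered algebras
$$
W_n|Y^\bullet|\simeq W_n\Bigl(\bigoplus_u\gr^uY^\bullet\Bigr).
$$
If $Z^\bullet$ is a $Y^\bullet$-module whose terms have width $\le q-n$, there is a
compatible equivalence of modules
$W_n|Z^\bullet|\simeq W_n(\bigoplus_u\gr^uZ^\bullet)$.
\end{Theorem}

\begin{Remark}
The use of sparseness to compare truncated homotopy theories with algebra goes back to
Bousfield and Franke; see \cite{PP}. Sparseness is not available here directly, since
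$\A$ has elements in all degrees modulo $q$. Lemma \ref{rigid} takes its place. That
lemma is modelled on the principle that deformations of a Koszul algebra are
controlled in low weights \cite{BG}.
\end{Remark}

\begin{proof}[Proof of \ref{split}]
We omit the cosimplicial index. Define $q$-filtered algebras $Y'$ and $Y''$ by
$$
Y'^u=\gr^uY\quad\text{with }\sigma=0,\qquad\quad
Y''^u=\bigoplus_{u'\ge u}\gr^{u'}Y .
$$
The first is obtained from $\gr Y$ by the right adjoint of the symmetric monoidal
functor $\gr$, and the second by its symmetric monoidal section \cite[\S3]{Rot}. The
units of the adjunction are algebra maps $Y\to Y'\leftarrow Y''$.

The map $W_nY''\to W_nY'$ is surjective on homotopy. Its fibre in position $(t,u)$ is
$$
\tau_{\le t+n-1}\tau_{\ge t}Y''^{u+q}.
$$
Since $Y''^{u+q}$ is $(u+q)$-connective, this fibre vanishes for $t-u\le q-n$. The
hypothesis $n\le p-2$ says exactly that
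$$
n+1\le q-n .
$$
So \ref{rigid} applies to maps from any term of $WY$ into any term of
$W_nY''\to W_nY'$. A space of natural transformations is a limit of such mapping
spaces, indexed by the twisted arrow category. Hence $WY\to W_nY'$ lifts to a map of
cosimplicial algebras $WY\to W_nY''$. The lift factors through a map
$$
\varphi:W_nY\to W_nY''.
$$
Both sides have homotopy $R\ox\Lambda(U)[\lambda,\sigma]/\lambda^n$. On homotopy
$\varphi$ is a map of $\F_p[\lambda,\sigma]$-algebras. It commutes with the
projections to $W_nY'$, which are bijective in level 0 and weights $<q$. So it is the
identity on $R$ and $U$, and $\varphi$ is an equivalence.

Define $Z'$ and $Z''$ in the same way. The lift makes $W_nZ''\to W_nZ'$ a map of
$WY$-modules, and its fibre vanishes in weights $\le q-n$. By \ref{collapse}, each
term of $WZ$ is free on generators of weight $\le q-n$. So the spectrum of module
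maps from any term of $WZ$ to any term of the fibre is zero. As before,
$WZ\to W_nZ'$ lifts, and we obtain a map $W_nZ\to W_nZ''$ over $\varphi$. It carries
a basis to a basis and is thus an equivalence.

Finally take the colimit over $u$. This is a symmetric monoidal functor which
commutes with $W_n$, and $|Y''|=\bigoplus_u\gr^uY$.
\end{proof}

\section{Comparison of resolutions}\label{comparison}

To apply \ref{split} we need a filtration of the standard Adams resolution whose
associated graded object is $D^\bullet$. We obtain it by descent along complex
cobordism, following the method of \cite{GIKR}.

Let $\MU$ be the $p$-local complex cobordism spectrum, a commutative algebra, and put
$\MU^{[j]}=\MU^{\wedge(j+1)}$. Write $\widetilde W$ for the functor $W$ with its index
renamed $u$. For a connective spectrum $X$ put
$$
Y^{s,j}(X)=\widetilde W(\MU^{[j]}\wedge H)^{\wedge(s+1)}\wedge
\widetilde W(\MU^{[j]}\wedge X),\qquad Y^s(X)=\Tot Y^{s,\bullet}(X),
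$$
where the smash products of filtered spectra are taken over $\widetilde W\MU^{[j]}$.
Then $Y^\bullet=Y^\bullet(S^0)$ is a cosimplicial commutative filtered algebra, and
$Y^\bullet(X)$ is a module over it.

\begin{Proposition}\label{filtration}
Let $X$ be connective, with $\BP_*X$ concentrated in degrees divisible by $q$. Then
there are equivalences
$$
|Y^\bullet(X)|\simeq H^{\wedge(\bullet+1)}\wedge X,\qquad
\gr Y^\bullet(X)\simeq D^\bullet(\BP_*X),
$$
the second of which takes $\gr^u$ to internal degree $u$. They are equivalences of
algebras for $X=S^0$, and of modules in general. The $u$-th term of $Y^s(X)$ is
$u$-connective.
\end{Proposition}

\begin{proof}
All the filtrations are constant for $u\le0$, so $|-|$ commutes with $\Tot$. Thus
$$
|Y^s(X)|=\Tot(\MU^{[\bullet]}\wedge H^{\wedge(s+1)}\wedge X).
$$
The spectrum $H^{\wedge(s+1)}\wedge X$ is a retract of its smash product with $\MU$.
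So its natural map to this totalization is an equivalence.

Put $N=\BP_*X$. We use Quillen's map of homotopy ring spectra $\BP\to\MU$, which
exhibits $\MU$ as a free $\BP$-module in the homotopy category. It makes
$\pi_*\MU^{[j]}$ a free module over $c^jV=\pi_*\BP^{\wedge(j+1)}$, and the ring maps
$c^jV\to\pi_*\MU^{[j]}$ are cosimplicial. For a comodule $N'$ put
$$
\tilde c^jN'=\pi_*\MU^{[j]}\ox_{c^jV}c^jN'.
$$
This is an exact symmetric monoidal functor of $N'$. One has
$\tilde c^jN=\pi_*(\MU^{[j]}\wedge X)$, and likewise with $H$ in place of $X$.
Moreover $\tilde c^\bullet N'$ is the cobar construction of the
$\MU_*\MU$-comodule $\MU_*\ox_VN'$. Since $V\to\MU_*$ is faithfully flat, base change
is an equivalence of comodule categories \cite{Hovey}. So the cohomology of
$\tilde c^\bullet N'$ is $\Ext_\Gamma^*(V,N')$.

The graded spectra $\gr\widetilde W(-)$ have homotopy only in degree $u$ in grading
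$u$. They thus lie in the heart of a $t$-structure compatible with the product, and
diagrams of algebras and modules of this kind are determined by their homotopy
groups. Since $\gr$ is symmetric monoidal and preserves colimits,
$\gr Y^{s,j}(X)$ is therefore the derived tensor product over $\tilde c^jV$ of
$\tilde c^jN$ and $s+1$ copies of $\tilde c^j(\BP_*H)$.

Now $\BP_*H=\Gamma\ox_V\F_p$, and $J\to\BP_*H$ is a $V$-free resolution by a
commutative differential comodule algebra. Hence
$$
\gr Y^{s,j}(X)\simeq\tilde c^j(J^{\ox(s+1)}\ox_VN),
$$
multiplicatively and naturally in $s$ and $j$. By \eqref{shear} the argument of
$\tilde c^j$ is a complex of extended comodules, and in each internal degree only
finitely many Koszul degrees occur. So the inclusion of its primitives $D^s(N)$
induces an equivalence to the totalization over $j$.

The $u$-th term of $Y^{s,j}(X)$ is $u$-connective, so the inverse limit of these
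terms is zero. The same is then true of the inverse limit of the terms of $Y^s(X)$.
Thus the $u$-th term of $Y^s(X)$ is the limit of a tower with layers
$\gr^{u'}Y^s(X)$, $u'\ge u$. Each such layer is $u'$-connective by what we have just
proved. The last assertion follows.
\end{proof}

\begin{Theorem}\label{compare}
For $1\le n\le p-2$ there is an equivalence of cosimplicial filtered algebras
$$
W_nH^{\wedge(\bullet+1)}\simeq W_nD^\bullet .
$$
Suppose that $X$ is connective, that $\BP_*X$ is concentrated in degrees divisible by
$q$, and that $\Tor_i^V(\F_p,\BP_*X)=0$ for $i>q-n$. Then there is a compatible
equivalence
$$
W_n(H^{\wedge(\bullet+1)}\wedge X)\simeq W_nD^\bullet(\BP_*X).
$$
\end{Theorem}

\begin{proof}
By \ref{filtration}, $\gr^uY^s(X)=0$ unless $q$ divides $u$. Filtered spectra with
this property are the same as $q$-filtered spectra: left Kan extension along
$q\Z\subset\Z$ is fully faithful, is symmetric monoidal, and commutes with $\gr$.

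The first smash factor gives a commutative algebra map from $H$ to the 0-th term of
$Y^s$. So $Y^s$ is of exterior type, by \ref{filtration} and \ref{homology} a). By
\ref{homology} b), $Y^s(X)$ has width $\le q-n$. Now apply \ref{split}.
\end{proof}

\section{An obstruction in order $p-1$}\label{obstruction}

We next exhibit an $\A$-module which does not lift to order $p-1$. As in Toda's
non-existence arguments, the obstruction comes from the extended power of the Moore
spectrum. We need the following two results.
\begin{itemize}
\item For an elementary abelian $p$-group $G$ one has
$\Ext_\A^{s,t}(\F_p,H^*BG)=0$ for $t<s$. This is contained in the computation of
these groups by Adams, Gunawardena and Miller \cite[\S1]{AGM}.
\item In $\A_*=H_*H$ the Dyer--Lashof operations satisfy $\beta Q^1\tau_0=\pm\xi_1$.
This is due to Steinberger \cite[III.2.3]{BMMS}.
\end{itemize}
Write $H^*B(\Z/p)^p=\Lambda(y_1,\dots,y_p)\ox\F_p[x_1,\dots,x_p]$, with
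$\beta y_i=x_i$.

\begin{Lemma}\label{vanish}
$\Ext_\PP^{s,t}(\F_p,\F_p[x_1,\dots,x_p])=0$ for $t<s$.
\end{Lemma}

\begin{proof}
Let $G=(\Z/p)^p$. The polynomial ring $S$ is an $\A$-submodule of $H^*BG$, on which
$\A$ acts through $\A/\bb=\PP$. Inflation, inclusion and restriction give maps
$$
\Ext_\PP(\F_p,S)\to\Ext_\A(\F_p,S)\to\Ext_\A(\F_p,H^*BG)\to\Ext_\PP(\F_p,H^*BG).
$$
The composite is induced by $S\subset H^*BG$, which splits over $\PP$. So the first
group embeds in the third.
\end{proof}

\begin{Proposition}\label{nolift}
Let $\PP'\subset\A$ be a graded subalgebra which maps isomorphically onto $\A/\bb$.
Then there is no $(p-1)$-stage $L$ over $\EE$ with $\bar L\cong\A\ox_{\PP'}\F_p$.
\end{Proposition}

\begin{proof}
Put $n=p-1$ and suppose that $L$ exists. Let $T$ be the summand of
$\Sigma^{-1}\Sigma^\infty B\Z/p$ on whose cohomology $\F_p^\times$ acts as it does on
$y$. As a $\PP$-module,
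$$
H^*T=\F_p[x^{p-1}]\oplus\Sigma^{-1}x\F_p[x^{p-1}].
$$
The 1-skeleton of $T$ is the Moore spectrum $M=S^0\cup_pe^1$.

We first compute the spectrum
$$
\Omega=\map_{W_n\EE}(L,W_nF(T^{\wedge p},H))^0 .
$$
By \ref{ext} and \eqref{e2} it has a finite filtration whose layers have the homotopy
groups
$$
\pi_{j-s}=\Ext^{s,j}_{\PP'}(\F_p,H^*T^{\wedge p}),\qquad0\le j\le p-2 .
$$
In $\A$ the Bockstein degree is congruent to the degree modulo $q$. So an element of
$\PP'$ differs from the corresponding element of $\PP$ by an element of $\bb^q$. Each
Bockstein removes one $y_i$, and $q>p$, so $\bb^q$ acts trivially on
$H^*B(\Z/p)^p$. We may therefore replace $\PP'$ by $\PP$.

The $\PP$-module $H^*T^{\wedge p}$ is a sum of modules $\Sigma^{-i}S_i$,
$0\le i\le p$. Here $S_i$ is the summand of $\F_p[x_1,\dots,x_p]$ in which $i$
exponents are congruent to 1 modulo $p-1$ and the others to 0. The module
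$\Sigma^{-i}S_i$ lies in degrees congruent to $i$ modulo $q$. It can contribute to
$\Ext^{s,j}$ only if $q$ divides $i+j$, that is, if $(i,j)$ is $(0,0)$ or $(p,p-2)$.
The contributions in these two cases are
$$
\Ext_\PP^{s,0}(\F_p,S_0)\qquad\text{and}\qquad\Ext_\PP^{s,-2}(\F_p,S_p).
$$
By \ref{vanish} all of them vanish except $\Ext^{0,0}_\PP(\F_p,S_0)=\F_p$. So the
only homotopy group of $\Omega$ is $\pi_0\Omega=H^0T^{\wedge p}=\F_p$.

The symmetric group $\Sigma_p$ acts trivially on this group. Hence a generator lifts
to $\pi_0\Omega^{h\Sigma_p}$. Restricting to $M^{\wedge p}$, we obtain a module map
$$
L\to(W_nC)^{h\Sigma_p},\qquad C=F(M^{\wedge p},H).
$$
The homotopy of $C$ lies in degrees $0,-1,\dots,-p$. So
$(W_nC)^0=(WC)^0\simeq H$, and the generator of $\bar L$ goes to a non-zero element
$$
z\in\pi_0\bigl((WC)^0\bigr)^{h\Sigma_p}=H^0(D_pM),\qquad
D_pM=(M^{\wedge p})_{h\Sigma_p}.
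$$
The part of $\A$ in degree $q$ is spanned by $P^1$. So $P^1$ lies in $\PP'$ and kills
the generator of $\bar L$. Since $-q+n-1=-p$, we have
$$
(WC)^{-q}=C,\qquad(W_nC)^{-q}=\tau_{\le-p}C .
$$
Thus $P^1z\in H^q(D_pM)=\pi_{-q}C^{h\Sigma_p}$ maps to zero in
$\pi_{-q}(\tau_{\le-p}C)^{h\Sigma_p}$.

For $0<i<p$ the representation $\pi_{-i}C$ is induced from
$\Sigma_i\times\Sigma_{p-i}$, a group of order prime to $p$. It therefore has no
higher cohomology. It follows that $P^1z$ comes from
$$
\pi_{-q}(\tau_{\ge0}C)^{h\Sigma_p}=H^q(\Sigma_p;\F_p).
$$
Restriction along $S^0\to M$ maps this group isomorphically to
$H^q(D_pS^0)=H^q(B\Sigma_p)$. But $P^1z$ restricts to a multiple of $P^1(1)=0$. Hence
$P^1z=0$.

On the other hand, $z$ is a non-zero multiple of the composite $D_pM\to D_pH\to H$,
where $M\to H$ extends the unit. The image of $H_*M$ in $\A_*$ contains $\tau_0$. So
the image of $H_*D_pM$ contains $\beta Q^1\tau_0=\pm\xi_1$, which pairs non-trivially
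with $P^1$. Hence $P^1z\ne0$, a contradiction.
\end{proof}

\section{The $\E_{p-1}$ term of the Adams spectral sequence}

We can now state the main result. Recall that $W_n\EE$ is the algebra of mod $p$
cohomology operations of order $n$. The differential algebra $\B$ was defined in
\ref{model}; it acts on the Koszul complex $K=\Hom_\Gamma(V,J)$.

\begin{Theorem}\label{main}
Let $p$ be an odd prime.
\begin{itemize}
\item[a)] For $1\le n\le p-2$ there is an equivalence of filtered algebras
$$
W_n\EE\simeq W_n\B .
$$
Hence, for $X$ and $Y$ as in \ref{adams}, the terms $\E_r$, $r\le p-1$, of the Adams
spectral sequence for maps $Y\to X$ are higher $\Ext$ groups over the differential
algebra $W_{p-2}\B$. For the sphere,
$$
\E_r\cong\E_r(W_{p-2}K,W_{p-2}K).
$$
\item[b)] Let $X$ be a connective spectrum such that $\BP_*X$ is concentrated in
degrees divisible by $2p-2$ and is free over $\BP_*/I_m$ for some $0\le m\le p$. Then
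the Adams spectral sequence of $X$ and the algebraic Novikov spectral sequence of
$\BP_*X$ have isomorphic terms $\E_r$ for $r\le p-1$. The isomorphisms commute with
$d_r$ for $r\le p-2$. For the sphere they are multiplicative, and they take the
Bockstein degree to the $I$-adic filtration $k$.
\item[c)] For $n\ge p-1$ there is no equivalence of filtered algebras
$W_n\EE\simeq W_n\B$.
\end{itemize}
\end{Theorem}

Part b) applies to the sphere, to the Moore spectrum, and to any Smith--Toda complex
$V(m-1)$ with $m\le p$. For these spectra the Adams differentials
$d_2,\dots,d_{p-2}$ can thus be read off from the cobar complex of $\BP_*\BP$. For
the sphere it also follows that $d_r$ raises the Bockstein degree by exactly $r-1$
when $r\le p-2$. So the terms up to $\E_{p-1}$ are trigraded algebras.

\begin{Remark}\label{earlier}
The closest earlier results are the following.

The description of the Adams terms as higher $\Ext$ groups is due to \cite{BJ} for
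$n=2$ and to \cite{BF,BB,Chua} for larger $n$. What a) adds is the computation of the
algebra over which they are taken. Nassau \cite[Appendix A]{Nassau} identified the
homology of $\B$ with $\A$ and put $\B$ forward as the source of a model for secondary
operations at odd primes. The case $n=2$ of a) is thus anticipated there; by c) it
requires $p\ge5$ in our formulation.

For b), Novikov and Miller showed that the algebraic $d_2$ gives the Adams $d_2$
modulo terms of lower Bockstein degree \cite{Miller,AM}. By b) there are no such terms
when $p\ge5$. Gheorghe, Wang and Xu \cite{GWX} identified the algebraic Novikov
spectral sequence with the motivic Adams spectral sequence of the cofibre of $\tau$.
This connects it to the classical one by a zigzag of maps. From the zigzag Wang and
Zhang \cite{WZ} deduced that the two differentials $d_r$ agree on classes with
$s-k<2p-2$ and $r+k\le2p-2$, in our indexing. Their range includes some longer
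differentials, but it is bounded in the Adams filtration $s$. In b) there is no
condition on $s$ or $k$.

Part c) concerns the particular algebra $\B$. It does not exclude other differential
algebras as models in order $p-1$, and we do not decide whether $d_{p-1}$ is algebraic
for the sphere itself.
\end{Remark}

\begin{proof}[Proof of \ref{main}]
a) The cosimplicial algebras $H^{\wedge(\bullet+1)}$ and $D^\bullet$ present $\EE$ and
$\B$, by \ref{presents} and \ref{homology} c). By \ref{compare} they have equivalent
images $R^\bullet$ under $W_n$. So \ref{descent} gives $W_n\EE\simeq W_n\B$, and the
statement on $\E_r$ follows from \ref{adams}. The module
$\map_{R^\bullet}(R^\bullet,R^{\bullet+1})=\Tot R^{\bullet+1}$ is $W_nH=W_nF(S^0,H)$ on
the one side and $W_nK$ on the other, with their natural actions. This gives the
formula for the sphere.

b) Take $n=p-2$, so that $q-n=p$. The groups $\Tor_i^V(\F_p,V/I_m)$ vanish for $i>m$,
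so \ref{compare} applies to $X$. The isomorphisms now follow from \ref{pages} and
\ref{algnov}. For the sphere they are induced by equivalences of algebras.

For the last assertion, consider the isomorphism of cosimplicial algebras
$\pi_*H^{\wedge(\bullet+1)}\cong H_*D^\bullet$ given by \ref{compare} in level 0. In
cosimplicial degree 1 it is dual to the algebra isomorphism $\A\cong H_{-*}\B$ from
a). So \ref{grading}, with $m=1$ and $m=2$, shows that the $\xi_i$ have Koszul degree
0 and that the $\tau_i$ have components in Koszul degrees $\le1$ only. Being of odd
total degree, the $\tau_i$ have Koszul degree exactly 1. The images of these elements
generate each algebra $\pi_*H^{\wedge(s+1)}$. Hence the Bockstein degree is the Koszul
degree $t-u$, and under \ref{algnov} this is $k$.

c) By truncation it suffices to treat $n=p-1$. An equivalence induces in level 0 an
isomorphism of graded algebras $\A\cong H_{-*}\B$. By \ref{grading} the subalgebra
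$\PP'=\A^{[0]}$ maps isomorphically onto $\A/\bb$. Moreover $\A$ is a free right
$\PP'$-module on the products of distinct Milnor primitives, because this holds for
the associated graded algebra of the $\bb$-adic filtration.

Let $\B'\subset\B$ be the differential subalgebra spanned by the elements of positive
Koszul degree and the cycles of Koszul degree 0. Since $H_*\B$ lies in Koszul degrees
$\le0$, the homology of $\B'$ is $\PP'$, and there are algebra maps
$\B'\to\PP'\to\F_p$. By the freeness just noted, the $\B$-module
$\B\ox^{\mathbb L}_{\B'}\F_p$ has homology $\A\ox_{\PP'}\F_p$. Apply $W_{p-1}$ to this
module and transport the result along the equivalence. We obtain a $(p-1)$-stage $L$
over $\EE$ with $\bar L\cong\A\ox_{\PP'}\F_p$, which contradicts \ref{nolift}.
\end{proof}

\end{document}
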